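\documentclass{article}
\usepackage[a4paper,total={14cm,22cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
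\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}
\title{Pro-\'etale uniformisation of abelian varieties\\ via the Gauss point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heuer has classified the morphisms between the perfectoid covers $\wt A=\varprojlim_{[p]}A$ of abeloid varieties in terms of their semi-stable reductions and period lattices. We give a short proof of this classification. A homomorphism is reduced to the special fibre by evaluating it at a single point, and is lifted back by successive approximation.

The proof uses no line bundles, Picard functors, $\Ext$-computations for $v$-sheaves or tilting of abeloids. It is the same in either characteristic, for every reduction type, and for both the $p$-adic and the adelic cover.
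\end{abstract}

\section{Introduction}
A homomorphism of complex tori is a linear map between their universal covers that carries one period lattice into the other. Over a complete algebraically closed non-archimedean field $K$ of residue characteristic $p$, the place of complex tori is taken by abeloids, the connected smooth proper rigid groups. Each of these has a Raynaud uniformisation
\[A=E/M,\qquad 0\to T\to E\to B\to 0,\]
with $T$ a torus, $B$ an abeloid of good reduction and $M$ a lattice. The Raynaud extension $E$ has a semi-abelian special fibre $\ol E$ over the residue field $k$.

A second kind of universal cover was constructed in \cite{BGH}. Let $S$ be either the set of powers of $p$ or the set of all positive integers, ordered by divisibility. Accordingly, let $\Lambda$ be $\Z[\frac1p]$ or $\Q$. Then
\[\wt A=\textstyle\varprojlim_{[N],\,N\in S}A,\qquad \wt E=\textstyle\varprojlim_{[N],\,N\in S}E\]
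are perfectoid groups. They are the $p$-adic covers for the first choice of $S$, and the adelic covers for the second. Heuer \cite{Heu} determined all morphisms between such covers, and found in particular that $\wt A$ does not change under small perturbations of $A$. The purpose of this article is to give a simpler proof of his theorem.

\subsection{Morphisms between universal covers}
For Raynaud extensions, only the special fibre matters:

\begin{Theorem}[{\cite[Theorems 1.2 and 5.18]{Heu}}]\label{t:E}
For Raynaud extensions $E,E'$ over $K$, reduction of points defines an isomorphism, compatible with composition,
\[\Hom(\wt E,\wt E')=\Hom(\ol E,\ol E')\otimes\Lambda.\]
\end{Theorem}

The right hand side is classical. By the Barsotti--Weil formula \cite[Chapter~VII, \S3]{Ser}, the extension $\ol E$ is classified by a map $c:X^\ast(T)\to \ol B^\vee(k)$ on the character lattice. As there are no non-zero homomorphisms between tori and abelian varieties, and $\Lambda$ is flat over $\Z$, we have
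\begin{equation}\label{eq:BW}
\Hom(\ol E,\ol E')\otimes\Lambda=\left\{\begin{array}{l}\varphi_B\in\Hom(\ol B,\ol B')\otimes\Lambda,\\ \varphi_T\in \Hom(T,T')\otimes\Lambda\end{array}\middle|\begin{array}{l}\varphi_B^\vee\circ c'=c\circ\varphi_T^\ast\text{ as maps}\\ X^\ast(T')\to\ol B^\vee(k)\otimes\Lambda\end{array}\right\}.
\end{equation}

For abeloids the lattices also matter, but only up to errors of the following kind.

\begin{Definition}
A point $x\in\wt E(K)$ or $x\in \wt A(K)$ is \emph{topologically $S$-torsion} if $Nx\to 0$ as $N$ runs through the directed set $S$. Equivalently, $n\mapsto nx$ extends continuously to $\Z_p$, respectively $\widehat\Z$. In \cite{Heu}, these two cases are called topological $p$-torsion and topological torsion.
\end{Definition}

\begin{Theorem}[{Main Theorem, \cite[Theorems 1.4, 1.9, 5.12 and 5.24]{Heu}}]\label{t:main}
Let $A=E/M$ and $A'=E'/M'$ be abeloids over $K$. Fix homomorphisms $g:M\to\wt E(K)$ and $g':M'\to\wt E'(K)$ that lift the inclusions, and extend them $\Lambda$-linearly.
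\begin{enumerate}
\item Every homomorphism $\varphi:\wt A\to\wt A'$ lifts to a unique homomorphism $\varphi_E:\wt E\to\wt E'$. This identifies $\Hom(\wt A,\wt A')$ with the set of $\varphi_E\in\Hom(\wt E,\wt E')$ for which there is a homomorphism $\varphi_M:M\otimes\Lambda\to M'\otimes\Lambda$ such that
\begin{equation}\label{eq:star}
\varphi_E\circ g-g'\circ\varphi_M\ \text{ has topologically $S$-torsion values.}\tag{$\ast$}
\end{equation}
\item Every morphism $\wt A\to\wt A'$ of perfectoid spaces over $K$ is a homomorphism followed by a translation.
\item The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $\wt A\cong\wt A'$ as perfectoid groups over $K$.
\item $\wt A\cong\wt A'$ as perfectoid spaces over $K$.
\item There are an isogeny $\ol E\to\ol E'$ with degree in $S$ and an isomorphism $\varphi_M:M\otimes\Lambda\to M'\otimes\Lambda$ such that \eqref{eq:star} holds for the map $\varphi_E$ given by Theorem~\ref{t:E}.
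\item There are isogenies $\varphi_B:\ol B\to\ol B'$, $\varphi_T:T\to T'$, $\varphi_M:M\to M'$ with degrees in $S$ such that $(\varphi_B,\varphi_T)$ lies in \eqref{eq:BW} and \eqref{eq:star} holds for the associated $\varphi_E$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\subsection{Overview of the proof}
The only earlier proof that we know of is the one in \cite{Heu}. It is a d\'evissage along
\[0\to\wt T\to\wt E\to\wt B\to0,\qquad 0\to \wt E\to\wt A\to M\otimes(\underline{\Z}_p/\underline\Z)\to0\]
in the category of $v$-sheaves. After untilting to characteristic $0$, morphisms to $\wt B$ are converted into line bundles by the diamantine Picard functor \cite{HeuPic}. These line bundles, and the class of the first extension, are controlled by the computation of $\operatorname{Pic}(\wt B)$ in \cite{HeuLB}. The second extension is handled by computing $\Ext$-groups with the Breen--Deligne resolution. For the good reduction step, \cite[Remark~4.6]{Heu} sketches an alternative through $p$-divisible groups and Serre--Tate theory.

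We use neither sequence, and treat $G=E$ and $G=A$ together. There are three arguments.

\emph{Reduction.} The formal model of $E$ defines a Gauss point of $G$, and from it a point $\wt\eta$ of $\wt G$ whose residue field reduces to $\varinjlim_{[N]}k(\ol E)$. The value of a homomorphism $\varphi:\wt G\to\wt G'$ at $\wt\eta$ therefore reduces to a rational map $\ol E\dashrightarrow\ol E'$. Every integral point is a difference of two points lying over $\wt\eta$. From this we deduce that the rational map describes the reduction of $\varphi$ at all integral points, and that it determines $\varphi$. The device of writing a point as a difference of generic ones is Weil's, and is familiar from N\'eron models \cite[\S4.4, \S5]{BLR}.

\emph{Lifting.} Let $G'_\varpi\subseteq G'$ be the polydisc of points that vanish modulo a pseudo-uniformiser $\varpi$. Since $[p]$ contracts $G'_\varpi$, every homomorphism $G\to G'/G'_\varpi$ induces one from $\wt G$ to $\wt G'$. This single lemma produces all homomorphisms in both theorems, and explains the error allowed in \eqref{eq:star}. It is a version of Drinfeld's rigidity argument, see \cite[\S1.1]{Kat} and \cite[Proposition~3.1.3]{SW}. That $\wt B$ only depends on the reduction of $B$ modulo $\varpi$ is already in \cite[\S13]{SchICM}, and Wear \cite{Wea} matches Raynaud extensions modulo $\varpi$ in order to tilt $\wt A$. Quotient sheaves of rigid groups by open subgroups are studied in \cite{HeuG}.

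\emph{Rigidity.} Part 2 of the Main Theorem is independent of the rest. We prove it in the way that Mumford proves his rigidity lemma \cite[\S4]{Mum}.

Beyond the foundations of rigid and perfectoid geometry, we quote only the two results needed to state the theorems: Raynaud uniformisation, and the existence of the perfectoid spaces $\wt E$ and $\wt A$. No result of \cite{Heu,HeuPic,HeuLB} is used.

\begin{Remark}
On the way to part 2, \cite{Heu} proves the analogous statement for morphisms $\wt E\to\wt E'$. Our argument does not pass through this statement, and we do not reprove it.
\end{Remark}

\subsection*{Notation}
The field $K$ may have characteristic $0$ or $p$. We write $\m\subseteq\O_K$ for the maximal ideal, and $\varpi$ always denotes a non-zero element of $\m$ with $|p|\leq|\varpi|$. Rigid spaces are regarded as adic spaces over $\Spa(K,\O_K)$. Sheaves and their quotients are taken on the category $\Perf_K$ of perfectoid spaces over $K$ with the \emph{analytic} topology.

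A \emph{test field} is a complete algebraically closed extension $C$ of $K$ with $|C^\times|=\R_{>0}$. Any complete extension of $K$ embeds into one. We write $k_C$ for its residue field and $X(C)$ for $X(C,\O_C)$.

A point $x$ of an adic space over $K$ has a completed residue field $\cH(x)$ and a unique generisation $x^\circ$ of rank one. For a function $f$ we set $\|f(x)\|:=|f(x^\circ)|\in\R$. This is continuous in $x$.

\section{Preparations: universal covers as analytic sheaves}

\subsection{Recollections on Raynaud uniformisation}
We refer to \cite[\S1]{BL} and \cite[\S3.1]{BGH} for the following. A Raynaud extension arises from an extension
\[0\to\fT\to\fE\to\fB\to0\]
of a formal abelian scheme by a formal torus of rank $r$ over $\O_K$. Its special fibre is $0\to \ol T\to\ol E\to \ol B\to 0$, and we denote its generic fibre by $0\to T^\circ\to E^\circ\to B\to 0$. Then $E$ is the pushout
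\begin{equation}\label{eq:pushout}
E=(T\times E^\circ)/T^\circ,\qquad T=\G_m^r\supseteq T^\circ.
\end{equation}
The torsor $\fE\to\fB$ is Zariski-locally trivial. Hence $B$ is covered by finitely many affinoids $U$ over which $E^\circ\subseteq E$ becomes $T^\circ\times U\subseteq T\times U$. In particular, \eqref{eq:pushout} is an identity of sheaves. If $z_1,\dots,z_r$ are the coordinates of $T$, the maps $(-\log\|z_i\|)_i$ glue to a map $\ell:|E|\to\R^r$.

\begin{Theorem}[{\cite[Theorem~7.6.4]{Lut}}]
Every abeloid over $K$ is of the form $E/M$, where $E$ is a Raynaud extension and $M\subseteq E(K)$ is a subgroup that $\ell$ maps isomorphically onto a full lattice in $\R^r$.
\end{Theorem}

From now on, $G=E/M$ denotes either an abeloid or a Raynaud extension. In the second case we set $M=0$. Primes indicate the data attached to a second such group $G'$. Let $\Sigma:=\R^r/\ell(M)$. The construction gives the following properties.
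\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The map $E\to G$ is a surjective local isomorphism, so $G=E/M$ as sheaves. It identifies $E^\circ$ with an open subgroup $G^\circ\subseteq G$. As $\fE$ is smooth, the reduction map $G^\circ(C)=\fE(\O_C)\to\ol E(k_C)$, $x\mapsto\ol x$, is surjective for every test field $C$.
\item\label{G2} The map $\ell:|G|\to\Sigma$ is continuous, and preimages of compact sets are quasi-compact. A point $x$ of rank one lies in $G^\circ$ if and only if $\ell(x)=0$. The induced map $G(C)\to\Sigma$ is a surjective homomorphism.
\item\label{G3} For $N\geq1$, the map $[N]$ is finite and surjective on $G$, $G^\circ$ and $\ol E$. In particular, $G(C)$ and $G^\circ(C)$ are divisible.
\end{enumerate}

\subsection{Recollections on universal covers}
A section of the sheaf $\wt G=\varprojlim_{N\in S}G$ is a family $x=(x_N)_{N\in S}$ with $N'x_{NN'}=x_N$. Thus $\wt G$ is a sheaf of $\Lambda$-modules, and $x_N=(x/N)_1$. Let $\pi_N:\wt G\to G$ be the map $x\mapsto x_N$. For a morphism $\varphi$ to $\wt G$ we set $\varphi_1:=\pi_1\circ\varphi$.

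\begin{Theorem}[{\cite[Proposition~3.8, Theorem~4.6, \S5]{BGH}}]\label{t:BGH}
The sheaf $\wt G$ is represented by a perfectoid space, which is a tilde-limit of the tower. That is, $|\wt G|=\varprojlim|G|$, and $\wt G$ is covered by affinoids on which the functions coming from opens at finite level are dense.
\end{Theorem}

The adelic case follows from the $p$-adic one, because $[N]$ is finite \'etale for $N$ prime to $p$. We will use three consequences. The maps $\pi_N$ are quasi-compact and surjective. Each quasi-compact open of $\wt G$ equals $\pi_N^{-1}(U)$ for some $N$ and some quasi-compact open $U\subseteq G$. Finally, for $x\in|\wt G|$ the union of the fields $\cH(x_N)$ is dense in $\cH(x)$.

\begin{Lemma}\label{l:points}
Let $X$ be perfectoid. A morphism $X\to G$ that sends $X(C)$ to $0$ for all test fields $C$ is zero.
\end{Lemma}
\begin{proof}
All points of rank one map to the closed point $0$, hence all points do. So the morphism factors through an affinoid neighbourhood of $0$. A function vanishing at $0$ pulls back to a function vanishing at all points of $X$, and this is zero because perfectoid algebras are uniform.
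\end{proof}

\subsection{The subgroups \texorpdfstring{$G_\varpi$}{G(varpi)}}
Choose coordinates $t=(t_1,\dots,t_d)$ on the completion of $\fE$ along its zero section. In these the group law is given by power series over $\O_K$. For $0\neq a\in\m$, the closed polydisc $G_a:=\{|t_i|\leq|a|\}$ is therefore an open subgroup of $G^\circ$. Two sections of $G_\varpi$ agree modulo $G_{\varpi^n}$ exactly when their coordinates agree modulo $\varpi^n$. Since $[p](t)\equiv pt$ modulo terms of degree $\geq2$, we have
\begin{equation}\label{eq:contract}
p\,G_{\varpi^n}\subseteq G_{\varpi^{n+1}}\quad\text{for all }n\geq1.
\end{equation}

All homomorphisms that we construct come from the next lemma.

\begin{Lemma}\label{l:lift}
For any sheaf of $\Lambda$-modules $P$, the maps
\[\Hom(P,\wt G)\xrightarrow{\pi_1}\Hom(P,G)\to\Hom(P,G/G_\varpi)\]
are bijective.
\end{Lemma}
\begin{proof}
The inverse of the first map sends $f$ to $x\mapsto(f(x/N))_N$.

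For the second, let $Q_n:=G/G_{\varpi^n}$ and let $\alpha:Q_{n+1}\to Q_n$ be the projection. By \eqref{eq:contract}, multiplication by $p$ on $G$ induces $\beta:Q_n\to Q_{n+1}$ with $\alpha\beta=p$ and $\beta\alpha=p$. As $p$ is invertible on $P$, the map $\alpha$ induces a bijection $\Hom(P,Q_{n+1})\to\Hom(P,Q_n)$.

It remains to show that $G=\varprojlim Q_n$. Both sides surject onto $Q_1$, so it is enough to compare the kernels $G_\varpi$ and $\varprojlim G_\varpi/G_{\varpi^n}$. In coordinates, we thus need $\O^+=\varprojlim\O^+/\varpi^n$. For an affinoid perfectoid $X=\Spa(R,R^+)$, consider the inverse system of exact sequences
\[0\to R^+/\varpi^n\to(\O^+/\varpi^n)(X)\to H^1(X,\O^+).\]
The transition maps on the right are multiplication by $\varpi$. They vanish because $\m$ kills $H^1(X,\O^+)$ \cite[Theorem~6.3]{Sch}. Hence the limit of the middle terms is $\varprojlim R^+/\varpi^n=R^+$.
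\end{proof}

\begin{Definition}\label{d:h}
For a homomorphism of sheaves $h:G\to G'/G'_\varpi$, we denote by $\wt h:\wt G\to\wt G'$ the unique homomorphism with $\wt h(x)_1\equiv h(x_1)\bmod G'_\varpi$.
\end{Definition}

\begin{Lemma}\label{l:tt}
For any fixed $\varpi$, a point $x\in\wt G(K)$ is topologically $S$-torsion if and only if $Nx_1\in G_\varpi(K)$ for some $N\in S$.
\end{Lemma}
\begin{proof}
The subgroups $\{y\mid y_{N'}\in G_{\varpi^n}(K)\}$ with $N'\in S$ and $n\geq 1$ form a basis of neighbourhoods of $0$ in $\wt G(K)$. So the condition is necessary. If it holds, then by \eqref{eq:contract} such a subgroup contains all multiples of $p^nNN'x$.
\end{proof}

The topologically $S$-torsion points form a $\Lambda$-submodule of $\wt G(K)$. By continuity, any homomorphism $\wt G\to\wt G'$ preserves them.

\section{Morphisms of universal covers: reduction and lifting}
In this section we attach to each homomorphism $\wt G\to\wt G'$ a reduction, show that the reduction determines it, and deduce Theorem~\ref{t:E}.

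\subsection{The Gauss point}
For a test field $C$, set $\wt G^\circ(C):=\varprojlim G^\circ(C)\subseteq\wt G(C)$. A point $x$ of this group has a reduction $\ol x=(\ol x_N)_N\in\varprojlim\ol E(k_C)$. By \ref{G1} and \ref{G3}, each map $x\mapsto\ol x_N$ is surjective onto $\ol E(k_C)$.

\begin{Definition}
We call $x\in\wt G^\circ(C)$ \emph{generic} if every $\ol x_N$ lies over the generic point of $\ol E$.
\end{Definition}

Since $\fE$ is smooth with irreducible special fibre, there is exactly one point $\eta\in |G^\circ|$ of rank one that reduces to the generic point of $\ol E$, and the residue field of $\cH(\eta)$ is $k(\ol E)$ \cite[Proposition~2.4.4]{Ber}. This is the Gauss point, given by the supremum norm on the generic fibre of any non-empty affine open of $\fE$. It is fixed by every $[N]$. Consequently, \emph{all generic points lie over the same point}
\[\wt\eta:=(\eta)_{N\in S}\in|\wt G|.\]
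By Theorem~\ref{t:BGH}, the residue field of $\cH(\wt\eta)$ is $\varinjlim_{N\in S}k(\ol E)$, with transition maps $[N']^\ast$.

\begin{Lemma}\label{l:generic}
Let $x\in\wt G^\circ(C)$. After enlarging $C$, there is $y\in\wt G^\circ(C)$ such that $y$ and $x+y$ are generic. If $x$ is generic, we can moreover arrange that each $(\ol x_N,\ol y_N)$ lies over the generic point of $\ol E\times\ol E$.
\end{Lemma}
\begin{proof}
Take a test field $C'\supseteq C$ whose residue field contains the function field of $\ol E_{k_C}$. Choose $y\in\wt G^\circ(C')$ such that $\ol y_1$ is the generic point of $\ol E_{k_C}$. As $N\ol y_N=\ol y_1$, each $\ol y_N$ has transcendence degree $\dim\ol E$ over $k_C$. So does its translate by $\ol x_N\in\ol E(k_C)$. If $x$ is generic, then $(\ol x_N,\ol y_N)$ has transcendence degree $2\dim\ol E$ over $k$.
\end{proof}

\subsection{The reduction of a homomorphism}
Each element of $\Hom(\ol E,\ol E')\otimes\Lambda$ induces a map $\varprojlim\ol E(k_C)\to\varprojlim\ol E'(k_C)$. Explicitly, $u/N$ sends $(a_{N'})_{N'}$ to $(u(a_{NN'}))_{N'}$.

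\begin{Proposition}\label{p:red}
For every homomorphism $\varphi:\wt G\to\wt G'$ there is a unique element $\ol\varphi$ of $\Hom(\ol E,\ol E')\otimes\Lambda$ such that for all test fields $C$ and all $x\in\wt G^\circ(C)$,
\[\varphi(x)\in\wt G'^\circ(C)\quad\text{and}\quad\ol{\varphi(x)}=\ol\varphi(\ol x).\]
The map $\varphi\mapsto\ol\varphi$ is $\Lambda$-linear and compatible with composition.
\end{Proposition}
\begin{proof}
Uniqueness follows from the surjectivity of $x\mapsto\ol x_N$, and it implies the last sentence.

For existence, apply Lemma~\ref{l:generic} twice, starting from $0$. We obtain generic points $x,y$ such that $x+y$ is generic and each $(\ol x_N,\ol y_N)$ is generic in $\ol E\times\ol E$. Let $\tau:=\ell(\varphi_1(\wt\eta))\in\Sigma'$. Since $x$, $y$ and $x+y$ all lie over $\wt\eta$, the identity
\begin{equation}\label{eq:add}
\varphi_1(x+y)=\varphi_1(x)+\varphi_1(y)
\end{equation}
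gives $\tau=\tau+\tau$. So $\tau=0$, and $\varphi_1(\wt\eta)$ lies in $G'^\circ$ by \ref{G2}.

Evaluating $\varphi_1$ at $\wt\eta$ thus gives a point of $\fE'(\O_{\cH(\wt\eta)})$. Its reduction is a point of $\ol E'$ with values in $\varinjlim k(\ol E)$. This point is defined over the $N$-th term of the colimit for some $N\in S$. In other words, there is a rational map $u:\ol E\dashrightarrow\ol E'$ such that every generic $z$, over any test field $C$, satisfies
\begin{equation}\label{eq:u}
\varphi_1(z)\in G'^\circ(C)\quad\text{and}\quad\ol{\varphi_1(z)}=u(\ol z_N).
\end{equation}

Reducing \eqref{eq:add} shows that $u(a+b)=u(a)+u(b)$ as rational maps on $\ol E\times\ol E$. Let $U$ be the domain of $u$. For $b\in U(k)$, the morphism $a\mapsto u(a+b)-u(b)$ on $U-b$ agrees with $u$ on $U\cap(U-b)$. The translates $U-b$ cover $\ol E$. So $u$ is defined everywhere and is a homomorphism.

It follows that the $z\in\wt G^\circ(C)$ satisfying \eqref{eq:u} form a subgroup. The condition can be checked after enlarging $C$, and then every $z$ is a difference of generic points by Lemma~\ref{l:generic}. Hence \eqref{eq:u} holds on all of $\wt G^\circ(C)$. Applying it to $z/N'$ for all $N'\in S$, we see that $\ol\varphi:=u/N$ has the required property.
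\end{proof}

\begin{Proposition}\label{p:faithful}
If $\ol\varphi=0$, then $\varphi=0$.
\end{Proposition}
\begin{proof}
We first show that $\varphi_1$ kills $\wt G^\circ(C)$. The point $\varphi_1(\wt\eta)$ has rank one and reduces to $0$, so it lies in $G'_\varpi$ for some $\varpi$. If $z$ is generic, then so is $z/p^n$. By \eqref{eq:contract}, we get
\[\varphi_1(z)=p^n\varphi_1(z/p^n)\in p^nG'_\varpi(C)\subseteq G'_{\varpi^{n+1}}(C)\]
for all $n$. Thus $\varphi_1$ kills the generic points, and hence all of $\wt G^\circ(C)$ by Lemma~\ref{l:generic}.

To pass to $\wt G$, let $\delta:\Sigma\to\R$ be the Euclidean distance from $0$, and set
\[W_N:=\{x\in|\wt G|\ :\ \delta(\ell(x_N))\leq N^{-2}\}\qquad(N\in S).\]
By \ref{G2}, these sets are closed and quasi-compact. For $x\in W_{NN'}$ we have
\[\delta(\ell(x_N))\leq N'\delta(\ell(x_{NN'}))\leq N^{-2}/N'.\]
So $W_{NN'}\subseteq W_N$, and every $x\in\bigcap W_N$ satisfies $\ell(x_N)=0$ for all $N$. For such $x$, the generisation $x^\circ$ underlies a point of some $\wt G^\circ(C)$. Hence $\varphi_1$ maps $x^\circ$, and therefore $x$, to the closed point $0$.

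Fix $n\geq 1$. By quasi-compactness, the open set $\varphi_1^{-1}(G'_{\varpi^n})$ contains some $W_N$. The homomorphism $\wt G(C)\to\Sigma$, $x\mapsto\ell(x_N)$ is surjective by \ref{G2} and \ref{G3}, and the connected group $\Sigma$ is generated by any neighbourhood of $0$. So the $C$-points lying over $W_N$ generate $\wt G(C)$. Therefore $\varphi_1$ maps $\wt G(C)$ into the subgroup $G'_{\varpi^n}(C)$. As $n$ and $C$ are arbitrary, $\varphi_1=0$ by Lemma~\ref{l:points}, and $\varphi=0$ by Lemma~\ref{l:lift}.
\end{proof}

\subsection{Case of Raynaud extensions}
It remains to lift homomorphisms from the special fibre. Like Heuer in the case of good reduction \cite[\S4.1]{Heu}, we begin by spreading out to some $\O_K/\varpi$.

\begin{Proposition}\label{p:full}
For every homomorphism $u:\ol E\to\ol E'$ there are $\varpi$ and a homomorphism $h:E\to E'/E'_\varpi$ such that $\wt h:\wt E\to\wt E'$ has reduction $u$.
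\end{Proposition}
\begin{proof}
As $\Hom(\ol T,\ol B')=0$, the map $u$ restricts to a homomorphism $\ol T\to\ol T'$. This is given by an integer matrix, which also defines homomorphisms $u_T:\fT\to\fT'$ and $u_T:T\to T'$.

We have $k=\varinjlim\O_K/\varpi$ for $|\varpi|\to1$, and all schemes involved are of finite presentation. By \cite[Th\'eor\`eme~8.8.2]{EGA}, there is thus $\varpi$ such that $u$ lifts to a homomorphism $u_\varpi:\fE/\varpi\to\fE'/\varpi$ that agrees with $u_T$ on $\fT/\varpi$. For each affinoid perfectoid $\Spa(R,R^+)$, we get a homomorphism
\[\fE(R^+)\to\fE(R^+/\varpi)\xrightarrow{u_\varpi}\fE'(R^+/\varpi)=\fE'(R^+)/E'_\varpi(R,R^+).\]
The equality holds because $\fE'$ is smooth and $R^+$ is $\varpi$-adically complete. The generic fibre $E^\circ$ is the sheafification of $(R,R^+)\mapsto\fE(R^+)$ \cite[Proposition~2.2.2]{SW}, so this defines a homomorphism $E^\circ\to E'/E'_\varpi$. On $T^\circ$ it agrees with
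\[T\xrightarrow{u_T}T'\to E'/E'_\varpi.\]
By \eqref{eq:pushout}, the two maps combine to $h:E\to E'/E'_\varpi$.

For $x\in\wt E^\circ(C)$, the point $\wt h(x)_1$ is congruent to $h(x_1)$ modulo $E'_\varpi(C)$, so it reduces to $u(\ol x_1)$. Applying this to each $x/N$ shows that $\wt h$ has reduction $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}]
The $\Lambda$-linear map $\varphi\mapsto\ol\varphi$ of Proposition~\ref{p:red} is injective by Proposition~\ref{p:faithful} and surjective by Proposition~\ref{p:full}.
\end{proof}

\section{Morphisms of universal covers: the Main Theorem}

\subsection{The lattice condition}
\begin{proof}[Proof of Theorem~\ref{t:main}.1]
The natural maps $\iota:\wt E\to\wt A$ and $\iota':\wt E'\to\wt A'$ reduce to the identity. By Proposition~\ref{p:faithful}, applied to homomorphisms $\wt E\to\wt A'$, we therefore have
\[\varphi\circ\iota=\iota'\circ\varphi_E\quad\Longleftrightarrow\quad\ol\varphi=\ol{\varphi_E}.\]
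By Theorem~\ref{t:E}, each $\varphi$ thus has a unique lift $\varphi_E$. The map $\varphi\mapsto\varphi_E$ is $\Lambda$-linear and compatible with composition, and it is injective by Proposition~\ref{p:faithful}. To determine its image, fix a basis $m_1,\dots,m_r$ of $M$. It suffices to test \eqref{eq:star} on this basis.

Suppose that $\varphi_E$ lifts $\varphi$. The point $\iota g(m_i)$ has first component $0$, so it is topologically $S$-torsion. Hence so is $\varphi\iota g(m_i)=\iota'\varphi_Eg(m_i)$. By Lemma~\ref{l:tt} for $A'$, there are $N\in S$ and $m_i'\in M'$ with
\[N\cdot(\varphi_Eg(m_i))_1\in m_i'+E'_\varpi(K).\]
Set $\varphi_M(m_i):=m_i'/N$. Then \eqref{eq:star} holds by Lemma~\ref{l:tt} for $E'$.

Conversely, suppose that $(\varphi_E,\varphi_M)$ satisfies \eqref{eq:star}. Since the image in question is a $\Lambda$-module, we are free to multiply the pair by elements of $S$. By Theorem~\ref{t:E} and Proposition~\ref{p:full}, we may thus assume that $\varphi_E=\wt h$ for some $h:E\to E'/E'_\varpi$. Keeping $\varpi$ fixed and multiplying again, we may by Lemma~\ref{l:tt} also assume that for all $i$,
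\[\varphi_M(m_i)\in M'\quad\text{and}\quad(\varphi_Eg(m_i))_1-\varphi_M(m_i)\in E'_\varpi(K).\]
By Definition~\ref{d:h}, this says that $h(m_i)$ is the class of $\varphi_M(m_i)\in M'$. So $h$ descends to a homomorphism
\[h_A:A=E/M\to A'/A'_\varpi.\]
Let $\varphi:=\wt{h_A}$. The maps $\varphi\circ\iota$ and $\iota'\circ\varphi_E$ induce the same map $\wt E\to A'/A'_\varpi$, so they agree by Lemma~\ref{l:lift}.
\end{proof}

\subsection{Rigidity}
We use three standard facts about the adic space $A$. A quasi-compact open containing $A(K)$ is all of $A$ \cite[\S4]{Hub93}. Properness gives $A(C,C^+)=A(C)$ for every valuation ring $C^+$ of a test field $C$ with $\O_K\subseteq C^+\subseteq\O_C$ \cite[\S1.3]{Hub}. The projections $A\times A\to A$ are closed and open, being proper and smooth \cite[\S1.3, Proposition~1.7.8]{Hub}.

We also note that $\wt A$ is quasi-compact and connected. Indeed, a partition into two opens would come from a finite level by Theorem~\ref{t:BGH}.

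The next lemma is known, see \cite[Proposition~4.2]{HeuLB}. We give a direct proof.

\begin{Lemma}\label{l:const}
For any test field $C$, every function on $\wt A_C$ is constant.
\end{Lemma}
\begin{proof}
Since $\wt A_C$ is the universal cover of the abeloid $A_C$, we may rename $C$ as $K$. Suppose that $f\in\O(\wt A)$ is non-zero with $f(0)=0$. The continuous function $\|f\|$ attains a positive maximum, and after rescaling $f$ this maximum is $1$.

The quasi-compact open $\{|f|\leq1\}$ equals $\pi_N^{-1}(U)$ for some quasi-compact open $U\subseteq A$. As $\wt A(K)\to A(K)$ is surjective, $U$ contains $A(K)$. So $U=A$, which means that $f\in\O^+(\wt A)$.

Now let $x\in\wt A(C)$ for any test field $C$. For every $C^+$ as above we have $\wt A(C)=\wt A(C,C^+)$, whence $f(x)\in C^+$. So the residue class of $f(x)$ lies in all valuation rings of $k_C$ that contain $k$. It is thus algebraic over $k$, and hence lies in $k$.

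This shows that $\wt A$ is the disjoint union of the opens $\{\|f-a\|<1\}$, where $a\in\O_K$ runs through representatives of $k$. As $\wt A$ is connected and $f(0)=0$, we get $\|f\|<1$ everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}.2]
Let $\varphi:\wt A\to\wt A'$ be a morphism with $\varphi(0)=0$. Let $f$ be any of its components $\wt A\to A'$. We have to show that
\[\psi:\wt A\times\wt A\to A',\qquad\psi(x,y)=f(x+y)-f(x)-f(y)\]
is zero. We know that $\psi$ vanishes on $\{0\}\times\wt A$ and on $\wt A\times\{0\}$.

The space $\wt A\times\wt A$ is the universal cover of $A\times A$. Write $\pr$ for the second projection of either product. We claim that for every subset $Z\subseteq|A\times A|$,
\begin{equation}\label{eq:pr}
\pr(\pi_N^{-1}(Z))=\pi_N^{-1}(\pr(Z)).
\end{equation}
The inclusion $\subseteq$ is clear. Conversely, let $y\in|\wt A|$ and $z\in Z$ have the same image in $|A|$. By embedding $\cH(y)$ and $\cH(z)$ compatibly into a common valued field, we can represent them by $(C,C^+)$-points $y$ and $(a,y_N)$. As $A(C,C^+)=A(C)$ is divisible, $a=x_N$ for some $x\in\wt A(C,C^+)$. Then $(x,y)$ gives a point of $\pi_N^{-1}(Z)$ over $y$. This proves \eqref{eq:pr}.

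Consider now the subsets $Y'\subseteq Y$ of $|\wt A|$ defined by
\[Y:=\pr\big(\psi^{-1}(A'\setminus\{0\})\big),\qquad Y':=\pr\big(\psi^{-1}(A'\setminus A'_\varpi)\big).\]
The open set $\psi^{-1}(A'\setminus\{0\})$ is a union of sets $\pi_N^{-1}(Z)$ with $Z$ open. So $Y$ is open by \eqref{eq:pr}. The set $\psi^{-1}(A'\setminus A'_\varpi)$ is the complement of a quasi-compact open, so it equals $\pi_N^{-1}(Z)$ for one closed $Z$. So $Y'$ is closed by \eqref{eq:pr}.

We show that $Y=Y'$. Let $y\notin Y'$. Then $y^\circ\notin Y'$, as $Y'$ is closed. Represent $y^\circ$ by a $C$-point. The restriction of $\psi$ to the corresponding fibre $\wt A_C$ maps into the polydisc $A'_\varpi$. By Lemma~\ref{l:const} it is constant, with value $\psi(0,y^\circ)=0$. So $\psi$ maps $\pr^{-1}(y^\circ)$ to $0$. Every point of $\pr^{-1}(y)$ is a specialisation of a point of $\pr^{-1}(y^\circ)$, so it maps to $0$ as well. Hence $y\notin Y$.

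Thus $Y$ is open and closed, and it does not contain $0$. As $\wt A$ is connected, $Y$ is empty. Lemma~\ref{l:points} now gives $\psi=0$.
\end{proof}

\subsection{Isomorphisms}
\begin{proof}[Proof of Theorem~\ref{t:main}.3]
Part 2 shows that (a) and (b) are equivalent.

The map $\varphi_M$ in \eqref{eq:star} is determined by $\varphi_E$. Indeed, the homomorphism $\wt E'(K)\to\R^{r'}$, $x\mapsto\ell(x_1)$ kills the topologically $S$-torsion points by Lemma~\ref{l:tt}, whereas its composition with $g'$ is injective on $M'\otimes\Lambda$. Consequently, $\varphi\mapsto(\varphi_E,\varphi_M)$ is compatible with composition. So if $\varphi$ is invertible, then $\varphi_E$ and $\varphi_M$ are invertible. Conversely, if both are invertible, then the identity
\[\varphi_E^{-1}g'-g\varphi_M^{-1}=-\varphi_E^{-1}\circ(\varphi_Eg-g'\varphi_M)\circ\varphi_M^{-1}\]
shows that $(\varphi_E^{-1},\varphi_M^{-1})$ satisfies \eqref{eq:star}. By part 1, this pair defines an inverse of $\varphi$.

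Thus (a) holds if and only if there is a pair $(\varphi_E,\varphi_M)$ of isomorphisms satisfying \eqref{eq:star}. By Theorem~\ref{t:E}, $\varphi_E$ is invertible if and only if its reduction is. In terms of \eqref{eq:BW}, this means that $\varphi_B$ and $\varphi_T$ are invertible. After multiplying the pair by an element of $S$, the maps $\ol{\varphi_E}$, $\varphi_B$, $\varphi_T$ and $\varphi_M$ have no denominators. A homomorphism of semi-abelian varieties or of lattices is invertible after tensoring with $\Lambda$ exactly when it is an isogeny with degree in $S$. Hence (a) is equivalent to both (c) and (d).
\end{proof}

\subsection{Adelic covers over \texorpdfstring{$\C_p$}{Cp}}
We finish by recovering the special case in which the lattices play no role.

\begin{Corollary}[{\cite[Theorem~1.1]{Heu}}]
Let $K$ be $\C_p$ or $\C_p^\flat$, and let $\Lambda=\Q$. Then $\wt A\cong\wt A'$ if and only if $\ol B$ is isogenous to $\ol B'$ and the tori $T$, $T'$ have the same rank.
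\end{Corollary}
\begin{proof}
The value group of $K$ is one-dimensional over $\Q$, so $\ell(M')$ spans $\ell(E'(K))$ over $\Q$. For any $\varphi_E$ we can therefore choose $\varphi_M$ such that the values $x$ of $\varphi_Eg-g'\varphi_M$ satisfy $\ell(x_1)=0$, that is, $x_1\in\fE'(\O_K)$. As $k=\ol{\F}_p$, the group $\ol E'(k)$ is torsion. So a positive multiple of $x_1$ lies in some $E'_\varpi(K)$, and \eqref{eq:star} holds by Lemma~\ref{l:tt}. Likewise $\ol B^\vee(k)\otimes\Q=0$, so the condition in \eqref{eq:BW} is empty. Theorems~\ref{t:E} and \ref{t:main} now give
\[\Hom(\wt A,\wt A')=\big(\Hom(\ol B,\ol B')\times\Hom(T,T')\big)\otimes\Q,\]
compatibly with composition. The claim follows.
\end{proof}

\end{document}
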